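\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\kot}{\boxtimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\hto}{\rightsquigarrow}
\newcommand{\bb}{\mathbf}
\newcommand{\y}{\mathsf{y}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Sym}{\mathsf{Sym}_\V}
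\newcommand{\CatSym}{\mathsf{CatSym}_\V}
\newcommand{\Bim}{\mathsf{OpdBim}_\V}
\newcommand{\DBim}{\mathbb{O}\mathsf{pdBim}_\V}

\begin{document}

\title[The oplax monoidal bicategory of operadic bimodules]{The oplax monoidal bicategory of operadic bimodules\\ and the scope of the arithmetic product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operad, bimodule, double category, monoidal bicategory, symmetric sequence}
\subjclass[2020]{18N10, 18M60, 18M80, 18M50}

\begin{abstract}
We show that, over any cocomplete cartesian closed category, the Boardman--Vogt tensor product makes the bicategory of coloured operads and bimodules symmetric oplax monoidal. This extends the theorem of Gambino, Garner and Vasilakopoulou on the arithmetic product of coloured symmetric sequences. For the proof, we determine exactly when an oplax monoidal structure passes from a double category to its horizontal bicategory. We also show that the result is sharp in two ways. Tensoring with an operad preserves composition of bimodules if and only if the operad is a category, and the arithmetic product over a symmetric monoidal closed base admits an interchange law if and only if the base is cartesian.
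\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context, aim and motivation}
Two monoidal structures on symmetric sequences are important in the theory of operads. One is substitution, whose monoids are the operads. The other is the arithmetic product $\kot$ of Maia and M\'endez~\cite{MM08}, which multiplies arities. Dwyer and Hess~\cite{DH14} used it to extend the Boardman--Vogt tensor product~\cite{BV73} to bimodules over one-coloured operads. The two structures are related by a non-invertible interchange map, and Garner and L\'opez Franco~\cite{GL16} proved that they form a normal duoidal category; see also~\cite{DP26}.

The many-coloured form of this result is due to Gambino, Garner and Vasilakopoulou~\cite{GGV24}. For a cocomplete cartesian closed category $\V$, their main theorem provides a normal oplax monoidal structure, given by $\kot$, on the bicategory $\CatSym$ of categorical symmetric sequences and on its sub-bicategory $\Sym$ of coloured symmetric sequences. Here \emph{oplax} means that the tensor product preserves composition only up to a comparison 2-cell, and \emph{normal} means that it is a homomorphism in each variable separately and that the unit is a homomorphism. They build the structure on a double category and then transfer it to the horizontal bicategory. The transfer uses normality, and they leave open whether it has to (see the paragraph before~\cite[Lemma~4.10]{GGV24}).

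The bicategory $\CatSym$ is only a small part of the bicategory $\Bim$ of coloured operads and bimodules~\cite{GJ17}, namely the part spanned by the operads whose operations are all unary. The strongest result that we know on the whole of it is in the sequel~\cite{GGV25}. There, the same authors show that the arithmetic product is symmetric and closed, and construct a symmetric oplax monoidal structure on the \emph{double category} of operads and bimodules. They point out that this structure does not appear to be normal, so that their transfer theorem does not yield a structure on $\Bim$.

The most one could hope for is that $\Bim$ is a normal symmetric oplax monoidal bicategory for every cocomplete symmetric monoidal closed $\V$. The aim of this paper is to decide how much of this is true.

\subsection*{Main results}
Our main result, Theorem~\ref{thm:main}, states that $\Bim$ is a symmetric oplax monoidal bicategory under the Boardman--Vogt tensor product, for every cocomplete cartesian closed $\V$. Restricting it to $\CatSym$ gives back the main theorem of~\cite{GGV24}, under the same hypotheses and with a symmetry (Theorem~\ref{thm:restriction}).

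The key step is an answer to the question left open in~\cite{GGV24}. We prove that an oplax monoidal structure on a double category with enough companions passes to the horizontal bicategory if and only if the comparison map
\[
\eta\colon \id_X\ot\id_Y\to\id_{X\ot Y}
\]
is invertible (Theorem~\ref{thm:transfer}). No condition on binary composites is needed, because the companion of a vertical isomorphism is isomorphic to a horizontal identity by a non-globular 2-morphism. The coherence axioms then follow from the uniqueness of isomorphisms between companions, an idea that we take from~\cite{GG09,Shu10,WS19}.

We then show that the two remaining parts of the hoped-for statement are false, and locate where they fail. First, $P\ot(-)$ preserves composition of bimodules if and only if the operad $P$ has only unary operations (Theorem~\ref{thm:normal}). Thus $\CatSym$ is the largest full monoidal sub-bicategory containing $\Sym$ on which the structure is normal. A different tensor product of bimodules would not help: no normal oplax monoidal structure on the double category extends the Boardman--Vogt tensor product of operads (Corollary~\ref{cor:normal}).

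Secondly, for a cocomplete symmetric monoidal closed $\V$, the arithmetic product underlies an oplax monoidal structure on $\Sym$ if and only if $\V$ is cartesian (Theorem~\ref{thm:cartesian}). The obstruction is already present with one colour. It is remarked in~\cite{GL16,GGV24} that the usual interchange map needs diagonals, and the former concludes that there is no duoidal structure in the non-cartesian case. We do not know of an earlier proof that no interchange map of any form can exist. In particular, \cite[Theorem~3.1]{DP26}, whose standing conventions allow a general base, must be read as a statement about cartesian ones. For vector spaces, chain complexes and pointed sets, we also exclude normal structures with a one-coloured unit based on any other product (Proposition~\ref{prop:scalars}). Such products can exist over other non-cartesian bases (Example~\ref{ex:exotic}), and we do not classify those bases.

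We claim no novelty for the oplax monoidal structure on the double category of bimodules, which is due to~\cite{GGV25}. We nevertheless construct it directly, by the multicategorical method of~\cite{EM09,GGV25}, since we need its universal property in explicit form, the invertibility of $\eta$, and its existence for a base that is merely cocomplete.

\subsection*{Outline of the paper}
Section~\ref{sec:oplax} recalls oplax monoidal double categories and bicategories, and Section~\ref{sec:transfer} proves the transfer theorem. Section~\ref{sec:bimodules} applies it to operadic bimodules. Section~\ref{sec:normal} recovers the arithmetic product and determines the extent of normality. Section~\ref{sec:cartesian} treats non-cartesian bases.

\section{Oplax monoidal structures}\label{sec:oplax}

In this section we fix notation and recall the two kinds of oplax monoidal structure to be compared. Our conventions are those of~\cite[Sections~2--4]{GGV24}, which we cite by the numbering of the arXiv version.

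A double category $\C$ has a category $\C_0$ of objects and vertical 1-cells and a category $\C_1$ of horizontal 1-cells $M\colon X\hto Y$ and 2-morphisms. A 2-morphism lies \emph{over} $(f,g)$ if its vertical source is $f$ and its vertical target is $g$, and it is \emph{globular} if both are identities. We write $\circ$ for horizontal composition, whose associativity and unit isomorphisms we suppress, and $\cdot$ for composition in $\C_1$. The horizontal bicategory is $\Hor(\C)$.

An oplax double functor $G$ has natural, coassociative and counital globular constraints
\[
\xi_{M,N}\colon G(N\circ M)\to GN\circ GM,\qquad \xi_X\colon G(\id_X)\to\id_{GX}.
\]
It is \emph{unitary} if every $\xi_X$ is invertible, and \emph{pseudo} if all the constraints are invertible. A vertical transformation $\sigma\colon F\Rightarrow F'$ has natural components $\sigma_X$ and $\sigma_M$ satisfying
\begin{equation}\label{eq:vertical}
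\xi'_{M,N}\cdot\sigma_{N\circ M}=(\sigma_N\circ\sigma_M)\cdot\xi_{M,N},\qquad
\xi'_X\cdot\sigma_{\id_X}=\id_{\sigma_X}\cdot\xi_X.
\end{equation}

\begin{defi}[Oplax monoidal double category]\label{def:double}
A \emph{(symmetric) oplax monoidal double category} is a (symmetric) pseudomonoid $(\C,\ot,I)$ in the 2-category of double categories, oplax double functors and vertical transformations. We denote the constraints of $\ot$ by
\[
\tau\colon (N_1\circ M_1)\ot(N_2\circ M_2)\to(N_1\ot N_2)\circ(M_1\ot M_2),\qquad
\eta\colon\id_X\ot\id_Y\to\id_{X\ot Y}.
\]
The structure is \emph{unitary} if $\eta$ is invertible. It is \emph{normal} if $I$ and all the oplax double functors $X\ot(-)$ and $(-)\ot X$ are pseudo.
\end{defi}

Normal structures are unitary. As in~\cite[Remark~4.2]{GGV24}, the definition can be restated as follows: $\C_0$ and $\C_1$ are (symmetric) monoidal categories, source and target are strict, composition and identities are lax (symmetric) monoidal functors, and the associativity and unit isomorphisms of $\circ$ are monoidal.

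For bicategories there is a complication. If $\gamma$ is a pseudonatural transformation and $G$ is an oplax functor, the whiskering $G\gamma$ has components $G(\gamma_X)$ and
\begin{equation}\label{eq:whisker}
(G\gamma)_M=\xi\cdot G(\gamma_M)\cdot\xi^{-1},
\end{equation}
so it is defined only if suitable constraints of $G$ are invertible. This is the purpose of centrality in the next definition, which is~\cite[Definitions~4.8 and~4.9]{GGV24} together with its evident symmetric version.

\begin{defi}[Oplax monoidal bicategory]\label{def:bicat}
Let $\mathcal K$ be a bicategory with oplax functors $\ot\colon\mathcal K^2\to\mathcal K$ and $I\colon 1\to\mathcal K$. A 1-cell $a$ is \emph{central} if the constraint of $((-)\ot(-))\ot(-)$ is invertible at every composable pair in $\mathcal K^3$ one of whose members has the form $(\id,a,\id)$.

An \emph{oplax monoidal structure} consists of $\ot$ and $I$, pseudonatural equivalences $\alpha,\lambda,\rho$ with central components, and invertible modifications $\pi,\mu,L,R$, of the same shapes and subject to the same axioms as in a monoidal bicategory. It is \emph{normal} if $I$ and all $X\ot(-)$ and $(-)\ot X$ are homomorphisms. It is \emph{symmetric} if it is further equipped with a braiding $\beta$, two hexagon modifications and a syllepsis, subject to the axioms for a symmetric monoidal bicategory~\cite{GO13}. In this case we ask that $\alpha,\lambda,\rho,\beta$ be adjoint equivalences, and that they and their adjoints have central components.
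\end{defi}

\section{From double categories to bicategories}\label{sec:transfer}

The aim of this section is to characterise the oplax monoidal double categories whose structure passes to the horizontal bicategory. Only companions of isomorphisms are involved, and we begin with a convenient description of them.

\begin{defi}[Marked 1-cell]
Let $f\colon X\to Y$ be a vertical isomorphism. A horizontal 1-cell $a\colon X\hto Y$ is \emph{marked over $f$} if it is equipped with an isomorphism $p_a\colon a\to\id_Y$ of $\C_1$ over $(f,1_Y)$. If $a$ and $a'$ are both marked over $f$, we call the globular isomorphism $p_{a'}^{-1}\cdot p_a\colon a\to a'$ \emph{canonical}.
\end{defi}

A marking is the same thing as a companion structure: the two structure cells are $p_a$ and $p_a^{-1}\cdot\id_f$, and conversely the first structure cell of a companion of $f$ is cartesian over an isomorphism, hence invertible. Tuples are marked componentwise. We mark identities, composites and images under a unitary oplax double functor $G$ by
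\[
p_{\id}=1,\qquad p_{b\circ a}=p_b\cdot(1_b\circ p_a),\qquad p_{Ga}=\xi_Y\cdot Gp_a.
\]
Note that $(G'G)a$ and $G'(Ga)$ receive the same marking.

\begin{lem}\label{lem:marked}
Let $G$ be a unitary oplax double functor and let $a\colon X\hto Y$ be marked over $f$.
\begin{enumerate}[(i)]
\item Canonical 2-morphisms are closed under inverses, both compositions and application of $G$. The associativity and unit isomorphisms at marked 1-cells are canonical.
\item The constraints $\xi_{a,N}$ and $\xi_{M,a}$ are invertible for all $M$ and $N$. Moreover, for every $\phi\colon M\to M'$ with vertical target $f$,
\begin{equation}\label{eq:G}
(1_{GN}\circ p_{Ga})\cdot\xi_{a,N}=G(1_N\circ p_a),\qquad
(p_{Ga}\circ G\phi)\cdot\xi_{M,a}=G(p_a\circ\phi).
\end{equation}
\item The constraint $\xi_X$ is canonical, and so is $\xi_{a,b}$ when $b$ is marked.
\end{enumerate}
\end{lem}

\begin{proof}
A globular $\phi\colon a\to a'$ is canonical just when $p_{a'}\cdot\phi=p_a$. If $\psi\colon b\to b'$ is also canonical, then
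\[
p_{b'}\cdot(1\circ p_{a'})\cdot(\psi\circ\phi)=p_{b'}\cdot\psi\cdot(1\circ p_a)=p_b\cdot(1\circ p_a),
\]
so $\psi\circ\phi$ is canonical. The rest of (i) is immediate from functoriality of $G$ and naturality of the associativity and unit isomorphisms.

For (ii), the counit axioms and the invertibility of $\xi_X$ and $\xi_Y$ show that $\xi_{M,\id_X}$ and $\xi_{\id_Y,N}$ are invertible. Now $p_a\colon a\to\id_Y$ is an isomorphism over $(f,1)$, and $\id_{f^{-1}}\cdot p_a\colon a\to\id_X$ is an isomorphism over $(1,f^{-1})$. By naturality of $\xi$, the maps $\xi_{a,N}$ and $\xi_{M,a}$ are therefore isomorphic, as arrows, to $\xi_{\id_Y,N}$ and $\xi_{M,\id_X}$, and so are invertible. The equations~\eqref{eq:G} are naturality of $\xi$ followed by a counit axiom.

For (iii), we have $p_{G\id_X}=\xi_X$, and the first equation of~\eqref{eq:G} gives
$p_{Gb\circ Ga}\cdot\xi_{a,b}=p_{Gb}\cdot G(1\circ p_a)=p_{G(b\circ a)}$.
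\end{proof}

\begin{defi}[Lift]
Let $\sigma\colon F\Rightarrow F'$ be an invertible vertical transformation between oplax double functors. A \emph{lift} $\gamma$ of $\sigma$ is a choice, for each $X$, of a 1-cell $\gamma_X$ marked over $\sigma_X$, with marking $p_X$ say. For $M\colon X\hto Y$, we then define $\gamma_M\colon\gamma_Y\circ FM\to F'M\circ\gamma_X$ by
\begin{equation}\label{eq:lift}
(1_{F'M}\circ p_X)\cdot\gamma_M=p_Y\circ\sigma_M.
\end{equation}
\end{defi}

Both $1\circ p_X$ and $p_Y\circ\sigma_M$ are isomorphisms over $(\sigma_X,1)$, so $\gamma_M$ is a globular isomorphism. It is the companion transpose of $\sigma_M$, as in~\cite[Proposition~3.7]{GGV24}.

\begin{lem}\label{lem:lifts}\leavevmode
\begin{enumerate}[(i)]
\item A lift of $\sigma$ is a pseudonatural transformation $\Hor(F)\Rightarrow\Hor(F')$. The canonical 2-morphisms between two lifts of $\sigma$ form an invertible modification.
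\item Identities, composites and products of lifts are lifts of the corresponding vertical transformations. So are whiskerings $\gamma H$ by any oplax double functor $H$, and whiskerings $G\gamma$ by any unitary one.
\item If $F$ and $F'$ are unitary and $a$ is marked, then $\gamma_a$ is canonical.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), we test each equation by composing with the isomorphism $1\circ p_X$. Naturality of $\gamma_M$ in $M$ follows from that of $\sigma_M$. For $N\colon Y\hto Z$, the two sides of the composition axiom become
\[
p_Z\circ(\xi'\cdot\sigma_{N\circ M})\qquad\text{and}\qquad p_Z\circ\bigl((\sigma_N\circ\sigma_M)\cdot\xi\bigr),
\]
and those of the identity axiom become $p_X\circ(\xi'_X\cdot\sigma_{\id})$ and $p_X\circ(\id_{\sigma_X}\cdot\xi_X)$. They agree by~\eqref{eq:vertical}. For two lifts, both sides of the modification axiom become $p_Y\circ\sigma_M$.

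For (ii), identities, products and $\gamma H$ are clear. If $\gamma'$ lifts $\sigma'\colon F'\Rightarrow F''$, then using~\eqref{eq:lift} twice gives
\[
(1\circ p_{\gamma'_X\circ\gamma_X})\cdot(\gamma'_M\circ1)\cdot(1\circ\gamma_M)
=(p'_Y\circ\sigma'_M)\cdot(1\circ p_Y\circ\sigma_M)
=p_{\gamma'_Y\circ\gamma_Y}\circ(\sigma'_M\cdot\sigma_M).
\]
For unitary $G$, the formula~\eqref{eq:whisker} makes sense by Lemma~\ref{lem:marked}(ii), and~\eqref{eq:G} gives
\[
(1\circ p_{G\gamma_X})\cdot(G\gamma)_M=G\bigl((1\circ p_X)\cdot\gamma_M\bigr)\cdot\xi^{-1}
=G(p_Y\circ\sigma_M)\cdot\xi^{-1}=p_{G\gamma_Y}\circ G\sigma_M.
\]

For (iii), naturality of $\sigma$ and~\eqref{eq:vertical} give $p_{F'a}\cdot\sigma_a=\id_{\sigma_Y}\cdot p_{Fa}$. Hence
\[
p_{F'a\circ\gamma_X}\cdot\gamma_a=p_Y\circ(p_{F'a}\cdot\sigma_a)=p_Y\cdot(1\circ p_{Fa})=p_{\gamma_Y\circ Fa}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:transfer}
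Let $\C$ be an oplax monoidal double category in which the vertical 1-cell components of $\alpha,\lambda,\rho$ and of their inverses have companions, and choose lifts $\hat\alpha,\hat\lambda,\hat\rho$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ is unitary;
\item the data $\ot,I,\hat\alpha,\hat\lambda,\hat\rho$ extend to an oplax monoidal structure on $\Hor(\C)$.
\end{enumerate}
If these hold, $\C$ is symmetric and the components of its symmetry have companions, then $\Hor(\C)$ is symmetric oplax monoidal. If $\C$ is normal, then so is $\Hor(\C)$.
\end{thm}

\begin{proof}
Assume (i). We treat the symmetric case, from which the other is obtained by omitting $\beta$. By a \emph{word} we mean an oplax double functor $\C^n\to\C$, with $n\geq1$, built from $\ot$, $I$ and permutations of the variables. Words not involving $I$ are unitary. Every word is isomorphic to one of these by means of $\lambda$ and $\rho$, and so is unitary by~\eqref{eq:vertical}. Lemma~\ref{lem:marked}(ii), applied to the threefold tensor product, shows that every marked 1-cell is central.

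Choose lifts of $\beta$ and of the inverses of $\alpha,\lambda,\rho,\beta$. By Lemma~\ref{lem:lifts}, lifts of mutually inverse transformations are pseudo-inverse by way of canonical modifications. The triangle identities hold because there is only one canonical 2-morphism between two given marked 1-cells. We thus have adjoint equivalences with central components.

Now consider any one of $\pi,\mu,L,R$, the hexagon modifications and the syllepsis. Its intended source and target are composites of whiskered lifts, and so are lifts by Lemma~\ref{lem:lifts}(ii). The vertical transformations that they lift are the two sides of a diagram that commutes in any symmetric monoidal category: the pentagon, one of the three unit triangles, a hexagon, or the symmetry axiom. Since $\C_0$ and $\C_1$ are symmetric monoidal, these two vertical transformations are equal. We take the required modification to be the canonical one of Lemma~\ref{lem:lifts}(i).

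Each coherence axiom equates two pastings, and can be checked at a tuple of objects. There, every 1-cell is obtained from identities and components of our lifts by composing and applying words, and so is marked. Every 2-cell is obtained, by composing, inverting and applying words, from the following:
\begin{itemize}
\item components of the modifications just defined, including the units and counits;
\item pseudonaturality cells of lifts, at marked 1-cells;
\item oplax constraints of words, at objects or at pairs of marked 1-cells;
\item associativity and unit isomorphisms of $\Hor(\C)$, at marked 1-cells.
\end{itemize}
By Lemmas~\ref{lem:marked} and~\ref{lem:lifts}(iii), both pastings are canonical, and hence they are equal. This proves (ii) and the claim about symmetry. The claim about normality is clear.

Conversely, assume (ii) and put $E=\id_X\ot\id_Y$. The modification $L$ gives a globular isomorphism
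\[
\hat\lambda_X\ot\id_Y\cong\hat\lambda_{X\ot Y}\circ\hat\alpha_{I,X,Y}.
\]
The left-hand side is isomorphic to $E$ over $(\lambda_X\ot1,1)$. The right-hand side is marked over $\lambda_{X\ot Y}\alpha_{I,X,Y}=\lambda_X\ot1$. Hence there is a globular isomorphism $E\cong\id_{X\ot Y}$. As the image of an identity under an oplax functor, $E$ is a comonad with counit $\eta$. But every comonad on an identity 1-cell has invertible counit, since the counit has a one-sided inverse and the globular endomorphisms of an identity commute. So $\eta$ is invertible.
\end{proof}

\begin{ex}[Duoidal categories]
A duoidal category is an oplax monoidal double category with one object and one vertical 1-cell. If $J$ is the unit for $\circ$, the condition of Theorem~\ref{thm:transfer} is that $J\ot J\to J$ be invertible. This fails for sets with ${\circ}={\times}$ and ${\ot}={+}$. So normality cannot simply be deleted from~\cite[Theorem~4.11]{GGV24}.
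\end{ex}

\section{The tensor product of operadic bimodules}\label{sec:bimodules}

We now construct the tensor product of bimodules and verify the criterion of Theorem~\ref{thm:transfer}. In this section and the next, $\V$ is a cocomplete cartesian closed category. We describe maps in $\V$ using generalised elements. Variables may be repeated or discarded, since $\V$ is cartesian, and a map out of a finite product of colimits may be defined on generators, since $\V$ is closed.

A \emph{profile} in a set $Y$ is a finite family $\vec y=(y_j)_j$ of its elements. Profiles form a groupoid under reindexing along bijections. For profiles $\vec y^{\,1},\dots,\vec y^{\,k}$, we write $\vec y^{\,1}\kot\dots\kot\vec y^{\,k}$ for the profile of tuples $(y^1_{j_1},\dots,y^k_{j_k})$, indexed by the product of the index sets. The canonical bijections between sums and products of index sets are left implicit. A \emph{symmetric sequence} $M\colon X\hto Y$ consists of objects $M(\vec y;x)$ of $\V$, functorial in $\vec y$.

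Operads are coloured and symmetric, with composition written $a(a_i)_i$ and identities written $1$. A \emph{bimodule} $M\colon A\hto B$ is a symmetric sequence with outputs coloured by $A$ and inputs coloured by $B$, together with associative, unital and commuting actions $a(m_i)_i$ and $m(b_j)_j$. Its composite $N\circ M$ with $N\colon B\hto C$ is the reflexive coequaliser generated by symbols $m[n_j]_j$, natural in reindexing, subject to
\begin{equation}\label{eq:composite}
\bigl(m(b_j)_j\bigr)[n_{jl}]_{j,l}=m[b_j(n_{jl})_l]_j.
\end{equation}
The identity $\id_A$ is $A$ acting on itself. Operads, operad maps, bimodules and equivariant maps form a double category $\DBim$, whose horizontal bicategory is $\Bim$; see~\cite{GJ17,GGV25}. It is fibrant, because the restriction $L(g\vec y;fx)$ of a bimodule $L$ along operad maps $f,g$ is a cartesian lift. In particular, all vertical 1-cells have companions.

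We use bold letters for $k$-tuples. Given $\bb a=(a^1,\dots,a^k)$ and families $(b^r_i)_i$ composable with the $a^r$, we write $\bb a(\bb b)$ for the tuple of composites. For a choice $\bb i$ of one input of each $a^r$, we write $\bb b_{\bb i}=(b^1_{i_1},\dots,b^k_{i_k})$.

\begin{defi}[Multimorphism]
Let $M_r\colon X_r\hto Y_r$, for $1\leq r\leq k$, and $L\colon X\hto Y$ be symmetric sequences. A \emph{grid map} over functions $f\colon\prod_rX_r\to X$ and $g\colon\prod_rY_r\to Y$ is a family
\[
\phi\colon\prod_r M_r(\vec y^{\,r};x^r)\to L\bigl(g(\vec y^{\,1}\kot\dots\kot\vec y^{\,k});f(x^1,\dots,x^k)\bigr)
\]
natural in each $\vec y^{\,r}$. A \emph{multimorphism of operads} $f\colon A_1,\dots,A_k\to A$ is a function $f$ on colours together with a grid map over $(f,f)$ such that
\begin{equation}\label{eq:M}
f(\bb 1)=1,\qquad f(\bb a(\bb a'))=f(\bb a)\bigl(f(\bb a'_{\bb i})\bigr)_{\bb i}.
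\end{equation}
For bimodules $M_r\colon A_r\hto B_r$ and $L\colon A\hto B$, a \emph{multimorphism} $M_1,\dots,M_k\to L$ consists of multimorphisms $f\colon A_1,\dots,A_k\to A$ and $g\colon B_1,\dots,B_k\to B$ and a grid map $\phi$ over them such that
\begin{equation}\label{eq:B}
\phi(\bb a(\bb m))=f(\bb a)\bigl(\phi(\bb m_{\bb i})\bigr)_{\bb i},\qquad
\phi(\bb m(\bb b))=\phi(\bb m)\bigl(g(\bb b_{\bb j})\bigr)_{\bb j}.
\end{equation}
\end{defi}

These equations are stable under substitution and permutation of variables. We therefore have symmetric multicategories $\mathcal O_0$ of operads and $\mathcal O_1$ of bimodules, with source and target multifunctors $\mathcal O_1\rightrightarrows\mathcal O_0$. Their unary maps are the vertical 1-cells and 2-morphisms of $\DBim$.

\begin{lem}\label{lem:composition}
Horizontal identities and composition extend to symmetric multifunctors $\mathcal O_0\to\mathcal O_1$ and $\mathcal O_1\times_{\mathcal O_0}\mathcal O_1\to\mathcal O_1$. The associativity and unit isomorphisms are natural with respect to all multimorphisms.
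\end{lem}

\begin{proof}
By~\eqref{eq:M}, a multimorphism of operads is also one between their identity bimodules. For $\phi$ over $(f,g)$ and $\psi$ over $(g,h)$, put
\begin{equation}\label{eq:psi-phi}
(\psi\circ\phi)(\bb m[\bb n])=\phi(\bb m)\bigl[\psi(\bb n_{\bb j})\bigr]_{\bb j}.
\end{equation}
Finite products preserve reflexive coequalisers, so it is enough to check~\eqref{eq:composite} in all variables simultaneously. By~\eqref{eq:B}, its two sides are sent to
\[
\bigl(\phi(\bb m)(g(\bb b_{\bb j}))_{\bb j}\bigr)\bigl[\psi(\bb n_{\bb{jl}})\bigr]_{\bb j,\bb l}
\qquad\text{and}\qquad
\phi(\bb m)\bigl[g(\bb b_{\bb j})(\psi(\bb n_{\bb{jl}}))_{\bb l}\bigr]_{\bb j},
\]
which are equal. The first equation of~\eqref{eq:B} for $\psi\circ\phi$ follows from that for $\phi$, and the second from that for $\psi$. Formula~\eqref{eq:psi-phi} visibly commutes with substitution, permutation of variables and rebracketing. Naturality of the unit isomorphisms $a[m_i]\mapsto a(m_i)$ and $m[b_j]\mapsto m(b_j)$ is exactly~\eqref{eq:B}.
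\end{proof}

A multimorphism $u\colon M_1,\dots,M_k\to M$ is \emph{universal} if every multimorphism with the same domain factors through $u$ by a unique unary map.

\begin{lem}\label{lem:universal}
The multicategories $\mathcal O_0$ and $\mathcal O_1$ have universal nullary and binary multimorphisms, which can be chosen so that source and target preserve them strictly. Any functor between bases that preserves finite products and small colimits preserves them.
\end{lem}

\begin{proof}
A nullary multimorphism into an operad is a colour, and one into a bimodule is a pair of colours with a unary global element. These are classified by the trivial one-coloured operad $1$ and by $\id_1$.

Operads with fixed colours, and bimodules over fixed operads, are the algebras for monads that are built from finite products and small colimits and preserve reflexive coequalisers (see~\cite{BM07} for the former). So they can be presented by generators and relations, as reflexive coequalisers of free algebras, and functors as in the statement preserve such presentations.

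Let $A_1\ot A_2$ have pairs of colours as its colours, and be generated by a grid map $u$ subject to~\eqref{eq:M}. Let $M_1\ot M_2\colon A_1\ot A_2\hto B_1\ot B_2$ be generated by a grid map $u$ subject to~\eqref{eq:B}. Given a multimorphism $f\colon A_1,A_2\to A$, we restrict $A$ along the function on colours and apply the presentation. Given a multimorphism $M_1,M_2\to L$, we first factor its source and target, restrict $L$ along the resulting operad maps, and again apply the presentation.
\end{proof}

A binary multimorphism of operads amounts to maps $f(a,1)$ and $f(1,b)$, functorial in each variable, for which $f(a,1)(f(1,b))_i=f(1,b)(f(a,1))_j$; the common value is $f(a,b)$. Thus $A_1\ot A_2$ is the Boardman--Vogt tensor product. To obtain associativity we use internal homs.

\begin{lem}\label{lem:closed}
If $\V$ is complete, then $\mathcal O_0$ and $\mathcal O_1$ are closed multicategories.
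\end{lem}

\begin{proof}
Let $N\colon A\hto B$ and $L\colon A'\hto B'$ be bimodules. For operad maps $f\colon A\to A'$ and $g_i\colon B\to B'$, let $[N,L](\vec g;f)$ be the object of families $\theta\colon N(\vec y;x)\to L((g_iy_j)_{i,j};fx)$, natural in $\vec y$, such that
\begin{equation}\label{eq:H}
\theta(a(n_l)_l)=f(a)(\theta(n_l))_l,\qquad \theta(n(b_j)_j)=\theta(n)(g_i(b_j))_{i,j}.
\end{equation}
It is a limit of exponentials. Let $[A,A']$ have the operad maps $A\to A'$ as colours and $[\id_A,\id_{A'}]$ as operations. For such an operation $t\colon(f_l)_l\to f$, put $t_x=t(1_x)$. For $a\in A(\vec x;x)$, equations~\eqref{eq:H} give
\begin{equation}\label{eq:Hnat}
f(a)(t_{x_j})_j=t(a)=t_x(f_l(a))_l.
\end{equation}
Define actions of $[A,A']$ and $[B,B']$ on $[N,L]$ by
\[
\bigl(t(\theta_l)_l\bigr)(n)=t_x(\theta_l(n))_l,\qquad
\bigl(\theta(s_i)_i\bigr)(n)=\theta(n)\bigl((s_i)_{y_j}\bigr)_{i,j}.
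\]
The first of these satisfies the first equation of~\eqref{eq:H} by~\eqref{eq:Hnat} for $t$. The second satisfies the second equation by~\eqref{eq:Hnat} for the $s_i$. The other two verifications use only that the actions on $L$ commute. For identity bimodules the two formulas agree, since they agree at each $1_x$, and they define the composition of $[A,A']$. The identity at $f$ is $f$ itself. The operad and bimodule axioms are inherited from $A'$, $B'$ and $L$.

We claim that $\phi\mapsto\bar\phi$, where $\bar\phi(\bb m)=\phi(\bb m,-)$, is a bijection from multimorphisms $M_1,\dots,M_k,N\to L$ to multimorphisms $M_1,\dots,M_k\to[N,L]$, and similarly for operads. On colours, $\bar f(\bb x)$ is the operad map $f(\bb 1_{\bb x},-)$. Equations~\eqref{eq:H} for $\bar\phi(\bb m)$ are the cases of~\eqref{eq:B} for $\phi$ in which identities act on the first $k$ variables. Equations~\eqref{eq:B} for $\bar\phi$ are the cases in which identities act on the last variable. The same holds for operads and~\eqref{eq:M}, where these special cases include
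\[
f(\bb a,a)=f(\bb a,1)\bigl(f(\bb 1,a)\bigr)_{\bb i}.
\]
Using this identity, and the same one for $g$, the general case follows by applying the two special cases in turn. This proves the claim, and the bijection clearly respects substitution in the first $k$ variables.
\end{proof}

\begin{prop}[cf.~\cite{GGV25}]\label{prop:double}
The tensor products of Lemma~\ref{lem:universal} make $\DBim$ into a symmetric oplax monoidal double category. Its constraints $\tau$ and $\eta$ are induced by the multimorphisms $u\circ u$ and $\id_u$.
\end{prop}

\begin{proof}
We first show that the maps $u$ remain universal in the presence of further variables, that is, that $\mathcal O_0$ and $\mathcal O_1$ are representable. If $\V$ is complete, this follows from Lemma~\ref{lem:closed} by moving the further variables into the codomain.

In general we enlarge the base, as in~\cite[Sections~3.11--3.12]{Kel82}. Pass to a universe in which $\V$ is small, and let $\mathcal W$ be the category of presheaves on $\V$ that send the colimits that are small in the original sense to limits. This is a small-orthogonality class, so it is reflective, complete and cocomplete. It is an exponential ideal, because each $v\times(-)$ preserves colimits, and so it is cartesian closed. The Yoneda embedding $\V\to\mathcal W$ is fully faithful and preserves finite products and the original small colimits. By Lemma~\ref{lem:universal} it preserves the maps $u$, so their stronger universal property over $\mathcal W$ implies the one over $\V$.

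Representable symmetric multicategories, symmetric multifunctors and their transformations correspond to symmetric monoidal categories, lax symmetric monoidal functors and monoidal transformations~\cite{Her00,EM09}. Source and target preserve the chosen universal maps and so are strict. It follows that $\mathcal O_1\times_{\mathcal O_0}\mathcal O_1$ is represented componentwise. Lemma~\ref{lem:composition} now provides exactly the data listed after Definition~\ref{def:double}.
\end{proof}

\begin{prop}\label{prop:unitary}
The oplax monoidal double category $\DBim$ is unitary.
\end{prop}

\begin{proof}
As in the previous proof, we may assume that $\V$ is complete. For a bimodule $L\colon A\hto B$, define an operad $\top L$ as follows. Its colours are the triples $(x,y,e)$ with $e$ a global element of $L((y);x)$. Its object of operations $(x_i,y_i,e_i)_i\to(x,y,e)$ consists of the pairs $(a,b)\in A(\vec x;x)\times B(\vec y;y)$ with $a(e_i)_i=e(b)$. Composition is componentwise.

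Let $\phi\colon\id_{A_1},\dots,\id_{A_k}\to L$ be a multimorphism over $(f,g)$, and put $e_{\bb x}=\phi(\bb 1_{\bb x})$. By~\eqref{eq:B},
\[
f(\bb a)(e_{\bb x_{\bb i}})_{\bb i}=\phi(\bb a)=e_{\bb x}(g(\bb a)),
\]
so that $(f,g,e)$ is a multimorphism $A_1,\dots,A_k\to\top L$. Conversely, given such a multimorphism, the display defines $\phi$, and its two sides yield the two equations~\eqref{eq:B}. This bijection respects substitution in the $A_r$. Taking $k=1$ and $k=2$, we deduce from the universality of $u$ that $\id_u\colon\id_{A_1},\id_{A_2}\to\id_{A_1\ot A_2}$ is universal. Hence the map $\eta$ that it induces is invertible.
\end{proof}

\begin{thm}\label{thm:main}
Let $\V$ be a cocomplete cartesian closed category. The bicategory $\Bim$ of coloured operads and bimodules admits a symmetric oplax monoidal structure, given on objects by the Boardman--Vogt tensor product and on 1-cells by the tensor product of bimodules.
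\end{thm}

\begin{proof}
The double category $\DBim$ has all companions. By Propositions~\ref{prop:double} and~\ref{prop:unitary}, it satisfies the hypotheses and condition (i) of Theorem~\ref{thm:transfer}.
\end{proof}

\section{The arithmetic product and normality}\label{sec:normal}

This section determines the operads $P$ for which $P\ot(-)$ preserves composition. We identify small $\V$-categories with the operads whose objects of non-unary operations are initial, and sets with discrete $\V$-categories. A bimodule $A\hto B$ between $\V$-categories is then a $\V$-functor $SB^{\mathrm{op}}\times A\to\V$, where $SB$ is the free symmetric monoidal $\V$-category on $B$. The full sub-bicategories of $\Bim$ on $\V$-categories and on sets are thus $\CatSym$ and $\Sym$. We write $P\ot M$ for $\id_P\ot M$.

\begin{prop}\label{prop:category}
Let $P$ be a $\V$-category. For every bimodule $M$,
\begin{equation}\label{eq:PM}
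(P\ot M)\bigl((p_j,y_j)_j;(p,x)\bigr)\cong M(\vec y;x)\times\prod_jP(p_j;p),
\end{equation}
and the same formula holds for operads. The oplax double functor $P\ot(-)$ is pseudo.
\end{prop}

\begin{proof}
Write $P\ltimes M$ for the right-hand side. The rule
\[
(m,\pi_j)\bigl((b_j,\pi_{jl})\bigr)_j=\bigl(m(b_j)_j,\pi_j\pi_{jl}\bigr),
\]
and its analogue for left actions, make $P\ltimes A$ an operad and $P\ltimes M$ a bimodule. The formula $u(\pi,m)=(m,(\pi)_j)$ defines a multimorphism. Let $\phi\colon\id_P,M\to L$ be any multimorphism, over $(f,g)$. Since $(m,\pi_j)=u(1,m)(u(\pi_j,1))_j$, a factorisation of $\phi$ through $u$ must be given by
\[
\bar\phi(m,\pi_j)=\phi(1,m)\bigl(g(\pi_j,1)\bigr)_j,
\]
and likewise for $\bar f$ and $\bar g$. By~\eqref{eq:B} we have
\[
f(\pi,1)(\phi(1,m))=\phi(\pi,m)=\phi(1,m)\bigl(g(\pi,1)\bigr)_j,
\]
and the same holds with $\phi$ replaced by $f$ or $g$. These identities give $\bar\phi u=\phi$. They also allow every arrow of $P$ in a composite to be moved to the inputs, which shows that $\bar f,\bar g$ preserve composition and that $\bar\phi$ preserves both actions. So $u$ is universal.

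By~\eqref{eq:psi-phi}, the constraint $\tau\colon P\ltimes(N\circ M)\to(P\ltimes N)\circ(P\ltimes M)$ is
\[
(m[n_j]_j,\pi_{jl})\mapsto(m,1)[(n_j,\pi_{jl})]_j.
\]
In the other direction, $(m,\pi_j)[(n_j,\pi_{jl})]_j\mapsto(m[n_j]_j,\pi_j\pi_{jl})$ respects~\eqref{eq:composite}, by associativity in $P$. It is inverse to $\tau$, since~\eqref{eq:composite} gives $(m,\pi_j)[(n_j,\pi_{jl})]_j=(m,1)[(n_j,\pi_j\pi_{jl})]_j$. The identity constraint is invertible by Proposition~\ref{prop:unitary}.
\end{proof}

\begin{thm}\label{thm:restriction}
The structure of Theorem~\ref{thm:main} restricts to normal symmetric oplax monoidal structures on $\CatSym$ and $\Sym$, given by the cartesian product on objects and the arithmetic product on 1-cells.
\end{thm}

\begin{proof}
By~\eqref{eq:PM}, the tensor product of $\V$-categories is their cartesian product. For bimodules between $\V$-categories, \eqref{eq:B} says that the grid map $\phi$ is $\V$-natural. The universal such map is therefore into the left Kan extension
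\[
(M_1\kot M_2)(\vec y;(x_1,x_2))=\int^{\vec y^{\,1},\vec y^{\,2}}S(B_1\times B_2)[\vec y,\vec y^{\,1}\kot\vec y^{\,2}]\times M_1(\vec y^{\,1};x_1)\times M_2(\vec y^{\,2};x_2),
\]
which is the arithmetic product of~\cite{GGV24}. The unit is $\id_1$, and normality follows from Proposition~\ref{prop:category} and symmetry.
\end{proof}

\begin{rmk}
The proof of normality in~\cite{GGV24} passes through its Lemma~10.8(iii), according to which the strength of $S$ is special. That statement is too strong. If all the categories involved are terminal and the duplicated profunctor is a set $N$, the comparison map in arity $n$ is the diagonal $\mathfrak S_n\times N\to\mathfrak S_n\times N^n$. However, the lemma is used there only when the duplicated profunctor is a companion, and Proposition~\ref{prop:category} confirms the conclusion independently.
\end{rmk}

We turn to the converse. Recall that the initial object $0$ of $\V$ is strict. By a \emph{type} we mean a pair $(\vec z;z)$ of a profile and a colour. A collection of types that contains the identities and is closed under reindexing and substitution determines a \emph{thin} operad $R$, with value $1$ at these types and $0$ elsewhere. Since $0$ and $1$ are subterminal, the equations~\eqref{eq:M} hold automatically for grid maps into $R$.

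\begin{thm}\label{thm:normal}
For an operad $P$, the following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is a $\V$-category;
\item $P\ot(-)$ is a pseudo double functor on $\DBim$;
\item $\tau\colon P\ot(N\circ M)\to(P\ot N)\circ(P\ot M)$ is invertible for all composable $M,N$ in $\Sym$;
\item some pseudo double endofunctor of $\DBim$ acts as $P\ot(-)$ on operads and operad maps.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:category} shows that (i) implies (ii), which clearly implies (iii) and (iv). Assume (iii) or (iv).

Let $T$ be the thin operad with colours $\mathsf a_1,\mathsf a_2,\mathsf b,\mathsf c,\mathsf d$ whose non-identity operations are, up to reindexing,
\[
v_{\mathsf a}\colon(\mathsf a)\to\mathsf b,\qquad m\colon(\mathsf b,\mathsf d)\to\mathsf c,\qquad m(v_{\mathsf a},1)\colon(\mathsf a,\mathsf d)\to\mathsf c\qquad(\mathsf a=\mathsf a_1,\mathsf a_2).
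\]
For $Z\subseteq\{\mathsf a_1,\mathsf a_2\}$, let $T_Z$ be the full suboperad on $Z\cup\{\mathsf c,\mathsf d\}$. Given colours $x_1,\dots,x_n,x$ of $P$ and $z_1,\dots,z_n\in Z$, consider the type
\[
t=\bigl((x_1,z_1),\dots,(x_n,z_n),(x,\mathsf d);\,(x,\mathsf c)\bigr).
\]
We claim that there is a map
\begin{equation}\label{eq:test}
P(\vec x;x)\to(P\ot T_Z)(t).
\end{equation}
There is certainly a map into $(P\ot T)(t)$, namely
\begin{equation}\label{eq:element}
p\mapsto u(1,m)\Bigl(u(p,1_{\mathsf b})\bigl(u(1,v_{z_i})\bigr)_i,\ u(1,1_{\mathsf d})\Bigr).
\end{equation}

Suppose that (iv) holds. An operad map $j$ is fully faithful just when $\id_j$ is cartesian. Pseudo double functors between fibrant double categories preserve horizontal identities and cartesian 2-morphisms~\cite[Section~6]{Shu08}. So $P\ot T_Z\to P\ot T$ is fully faithful, and we obtain~\eqref{eq:test}.

Suppose that (iii) holds. Let $M\colon\{\mathsf c\}\hto\{\mathsf b,\mathsf d\}$ consist of the operation $m$, and let $N\colon\{\mathsf b,\mathsf d\}\hto Z\cup\{\mathsf d\}$ consist of $1_{\mathsf d}$ and the $v_z$ with $z\in Z$. With the outer parentheses replaced by square brackets, \eqref{eq:element} defines a map into $((P\ot N)\circ(P\ot M))(t)$. We obtain~\eqref{eq:test} by composing it with $\tau^{-1}$, with the map induced by the inclusion $N\circ M\to\id_{T_Z}$, and with $\eta$. This proves the claim.

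First take $n=0$ and $Z=\emptyset$. Let $R$ be the thin operad on $\{\mathsf c,\mathsf d\}$ whose types are those with all inputs equal to the output. Since $T_\emptyset$ is discrete, projection on colours gives a multimorphism $P,T_\emptyset\to R$. It sends $t$ to $(\mathsf d;\mathsf c)$, which is not a type of $R$. By~\eqref{eq:test}, each $P(\,;x)$ maps to $0$, and so is initial.

Now take $n\geq2$ and $Z=\{\mathsf a_1,\mathsf a_2\}$, and choose the $z_i$ so that both colours occur. Let $R$ be the thin operad on $Z\cup\{\mathsf c,\mathsf d\}$ with the following types:
\begin{itemize}
\item $(z,\dots,z;z)$ with at least one input, for $z\neq\mathsf c$;
\item $(\vec z;\mathsf c)$, whenever the number of occurrences of $\mathsf d$ in $\vec z$ is at least the number of distinct elements of $Z$ that occur in $\vec z$.
\end{itemize}
These types are closed under substitution. Indeed, substituting at $\mathsf d$ does not decrease the first number, substituting at a colour in $Z$ does not change the second, and substituting at $\mathsf c$ inserts a profile that itself satisfies the inequality. As $P$ has no nullary operations, projection on colours gives a multimorphism $P,T_Z\to R$: the types that arise consist of $k\geq1$ copies of the inputs of an operation of $T_Z$, with the same output, and these belong to $R$. The image of $t$ has one input $\mathsf d$ and involves both elements of $Z$, so it is not a type of $R$. By~\eqref{eq:test}, $P(\vec x;x)$ is initial. This proves (i).
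\end{proof}

\begin{cor}\label{cor:normal}
Suppose that $0\not\cong1$ in $\V$.
\begin{enumerate}[(i)]
\item The structure of Theorem~\ref{thm:main} is not normal. Its restriction to a full sub-bicategory that contains $\Sym$ and is closed under $\ot$ is normal if and only if that sub-bicategory is contained in $\CatSym$.
\item No normal oplax monoidal structure on $\DBim$ has the Boardman--Vogt tensor product as the tensor product of its vertical category.
\end{enumerate}
\end{cor}

\begin{proof}
The terminal one-coloured operad is not a $\V$-category. Both parts now follow from Theorem~\ref{thm:normal}, using condition (iii) for the first and condition (iv) for the second.
\end{proof}

\section{Non-cartesian bases}\label{sec:cartesian}

In this final section, $(\V,\ot,I)$ is a cocomplete symmetric monoidal closed category, and we show that the cartesian hypothesis cannot be weakened. The bicategory $\Sym$ and the functor $\kot$ are defined by the same formulas as before, with $\ot$ in place of $\times$. Since an interchange map need not be given by any particular formula, the diagonals of $\V$ have to be extracted from the axioms alone.

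Let $\E=\Sym(1,1)$ be the category of one-coloured symmetric sequences. We write $A\tl B=B\circ A$ for substitution with $A$ at the root. Let $\y_n$ be the sequence with value $\mathfrak S_n\cdot I$ in arity $n$ and $0$ elsewhere, so that $J=\y_1$ is the unit for $\tl$. For $v\in\V$, let $vC$ be the aritywise tensor product of $v$ with $C$. There are natural isomorphisms
\begin{gather*}
(vJ)\kot C\cong vC,\qquad (vC)\tl B\cong v(C\tl B),\qquad \y_n\tl(vB)\cong v^{\ot n}(\y_n\tl B),\\
(\y_2\tl B)(1)\cong B(1)\ot B(0)+B(0)\ot B(1).
\end{gather*}

\begin{defi}[Interchange law]
An \emph{interchange law} for a functor $\diamond\colon\E\times\E\to\E$ is an oplax monoidal structure on it with respect to $\tl$, with components
\[
(A\tl B)\diamond(C\tl D)\to(A\diamond C)\tl(B\diamond D),\qquad J\diamond J\to J,
\]
such that $J\diamond(-)$ and $(-)\diamond J$ are strong monoidal equivalences.
\end{defi}

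No associativity of $\diamond$ is required. Given an interchange law, we may precompose the first variable with a monoidal inverse of $(-)\diamond J$, and the second with a monoidal inverse of $J\diamond(-)$. We can therefore assume that there are \emph{monoidal} isomorphisms $A\diamond J\cong A$ and $J\diamond C\cong C$. If $\diamond$ was isomorphic to $\kot$ as a functor, then it remains so. Taking some arguments to be $J$, we obtain natural maps
\begin{gather*}
\sigma_{A,C}\colon A\diamond C\to A\tl C,\qquad \kappa_{A,C}\colon A\diamond C\to C\tl A,\qquad
\zeta\colon(A\tl B)\diamond C\to(A\diamond C)\tl B,\\
\zeta'\colon A\diamond(C\tl D)\to C\tl(A\diamond D),\qquad
\zeta''\colon A\diamond(C\tl D)\to(A\diamond C)\tl D,
\end{gather*}
as in any normal duoidal category~\cite{GL16}. By counitality, $\sigma_{A,C}$ and $\kappa_{A,C}$ both reduce to the given isomorphisms when $A=J$ or $C=J$. Coassociativity gives
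\begin{align}
\kappa_{A\tl B,C}&=(\kappa_{A,C}\tl B)\,\zeta,\label{eq:k1}\\
\kappa_{A,C\tl D}&=(C\tl\kappa_{A,D})\,\zeta',\label{eq:k2}\\
(C\tl\sigma_{A,D})\,\zeta'&=(\kappa_{A,C}\tl D)\,\zeta''.\label{eq:k3}
\end{align}
These compare the two ways of decomposing, respectively, $(J\tl A\tl B)\diamond(C\tl J\tl J)$, $(J\tl J\tl A)\diamond(C\tl D\tl J)$ and $(J\tl A\tl J)\diamond(C\tl J\tl D)$.

\begin{prop}\label{prop:scalars}
If $I$ has an endomorphism other than the identity, then no functor $\E\times\E\to\E$ has an interchange law, and $\Sym$ has no normal oplax monoidal structure with unit object $1$.
\end{prop}

\begin{proof}
Suppose that $\diamond$ has an interchange law, and let $s\colon I\to I$. The maps $\sigma_{A,\y_0}$ and $\kappa_{A,\y_0}$ are natural in $A$, and are equal and invertible at $A=J$. Hence $(sJ)\tl\y_0=\y_0\tl(sJ)$ as endomorphisms of $\y_0$. In arity $0$ this says that $s=1$.

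Given a normal oplax monoidal structure with unit object $1$, conjugating its tensor product by the equivalence $\lambda_1$ gives an oplax monoidal functor $\diamond\colon\E\times\E\to\E$. By pseudonaturality of $\lambda$ and $\rho$, its restrictions $J\diamond(-)$ and $(-)\diamond J$ are monoidally isomorphic to conjugations by equivalences. So $\diamond$ has an interchange law.
\end{proof}

The proposition applies to every non-trivial $\V$ with a zero object. For the arithmetic product, we have a complete answer.

\begin{thm}\label{thm:cartesian}
For a cocomplete symmetric monoidal closed category $\V$, the following are equivalent:
\begin{enumerate}[(i)]
\item the monoidal structure of $\V$ is cartesian;
\item $\Sym$ has an oplax monoidal structure with unit object $1$, given by the cartesian product on objects and by $\kot$ on hom-categories;
\item $\E$ has a duoidal structure in which $\kot$ is oplax monoidal with respect to $\tl$;
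\item $\kot\colon\E\times\E\to\E$ has an interchange law.
\end{enumerate}
\end{thm}

\begin{proof}
That (i) implies (ii) and (iii) is due to~\cite{GGV24,GL16}, and also follows from Section~\ref{sec:normal}. Under (ii) or (iii), the functor $\kot$ is oplax monoidal, and the unit is a $\tl$-comonoid $U$. The unit constraints show that $U\kot(-)$ and $(-)\kot U$ are strong monoidal equivalences. Hence $U\cong U\kot J\cong J$, and the counit of $U$ is invertible by the last argument in the proof of Theorem~\ref{thm:transfer}. So (iv) holds.

Assume (iv), and use the notation above with ${\diamond}\cong{\kot}$. We identify $(vJ)\diamond C$ with $vC$, naturally in $v$ and $C$. After adjusting by a natural automorphism of $C$, we may assume that for $v=I$ this is the given isomorphism $J\diamond C\cong C$. We write $\inj_1,\inj_2$ for coprojections, $\nabla$ for codiagonals and $\sw$ for the symmetry of $\V$. We prove (i) in five steps.

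\emph{Step 1: $I$ is terminal.} In arity $0$, the map $\kappa_{vJ,\y_0}$ is a map $!_v\colon v\to I$, natural in $v$, with $!_I=1$. Any $f\colon v\to I$ then satisfies $f={!_I}f={!_v}$. In particular, we have projections $\pi_1\colon v\ot w\to v$ and $\pi_2\colon v\ot w\to w$.

\emph{Step 2: a first approximation to a diagonal.} Let $A=vJ$ and $D=J+\y_0$. Let $\nu\colon J\to\y_2\tl D$ be given in arity $1$ by $\inj_1\colon I\to I+I$, and let
\[
h\colon A\cong A\diamond J\xrightarrow{\ A\diamond\nu\ }A\diamond(\y_2\tl D)\longrightarrow\y_2\tl A\tl D,
\]
where the last map is either side of~\eqref{eq:k3}. Its component in arity $1$ is a natural map $h_v\colon v\to v\ot v+v\ot v$.

The sequence $A\tl D$ has value $v$ in arities $0$ and $1$, while $D\tl A$ has value $I$ in arity $0$ and $v$ in arity $1$. Let $e\colon A\tl D\to D\tl A$ be $!_v$ in arity $0$ and the identity in arity $1$. Then $e\,\sigma_{A,D}=\kappa_{A,D}$. In arity $0$ this holds because $I$ is terminal, and in arities at least $2$ because the domain is initial. In arity $1$ it holds because $A\diamond J\to A\diamond D$ is invertible there and $\sigma_{A,J}=\kappa_{A,J}$. By~\eqref{eq:k2} and naturality of $\kappa$, we deduce that $(\y_2\tl e)\,h=\nu\tl A$. In arity $1$, this reads
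\begin{equation}\label{eq:h}
(\pi_1+\pi_2)\,h_v=\inj_1\colon v\to v+v.
\end{equation}
Thus $\Delta'_v=\nabla(1+\sw)h_v\colon v\to v\ot v$ is natural and satisfies $\pi_1\Delta'_v=1$.

\emph{Step 3: if $f\colon v\to w+w$ satisfies $({!}+{!})f=\inj_1{!}$, then $f=\inj_1\nabla f$.} Consider
\[
\theta=\nabla\ot({!}+{!})\colon(w+w)\ot(w+w)\to w\ot(I+I)\cong w+w.
\]
By naturality of $\Delta'$, we have $\theta\Delta'_{w+w}\inj_i=\inj_i\pi_1\Delta'_w=\inj_i$, and so $\theta\Delta'_{w+w}=1$. Therefore
\[
f=\theta(f\ot f)\Delta'_v=(\nabla f\ot\inj_1{!})\Delta'_v=\inj_1\nabla f\,\pi_1\Delta'_v=\inj_1\nabla f.
\]

\emph{Step 4: a cocommutative diagonal.} The map $\kappa_{vJ,\y_2}\colon v\y_2\to(v\ot v)\y_2$ is determined by its restriction $t_v\colon v\to v\ot v+v\ot v$ to the first summand in arity $2$. Since $t_I=\inj_1$, naturality along $!_v$ and Step~3 give $t_v=\inj_1\Delta_v$, where $\Delta_v=\nabla t_v$ is natural in $v$. In other words,
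\[
\kappa_{vJ,\y_2}=\Delta_v\,\y_2.
\]
The transposition $s$ of $\y_2$ acts on the domain of this map as $1_v\,s$ and on its codomain as $\sw\,s$. Naturality in $s$ therefore gives $\sw\Delta_v=\Delta_v$. Put $c_v=\pi_1\Delta_v=\pi_2\Delta_v$.

By the right-hand side of~\eqref{eq:k3}, $h$ factors through $\kappa_{A,\y_2}\tl D=\Delta_v(\y_2\tl D)$. So $h_v=(\Delta_v+\Delta_v)k_v$ for some $k_v\colon v\to v+v$, and~\eqref{eq:h} gives $c_v\nabla k_v=1$. As $c$ is a natural endomorphism of the identity functor, $c_v$ commutes with every endomorphism of $v$. Hence $c_v$ is invertible.

\emph{Step 5: $v\ot w$ is a product.} Apply~\eqref{eq:k1} with $A=vJ$, $B=wJ$ and $C=\y_2$. Restricting to the first summand in arity $2$ and composing with $\nabla$, we find that $\Delta_{v\ot w}$ factors as
\[
v\ot w\xrightarrow{\ g\ }v\ot w\ot w\xrightarrow{\ \Delta_v\ot1\ot1\ }v\ot v\ot w\ot w\xrightarrow{\ 1\ot\sw\ot1\ }(v\ot w)\ot(v\ot w)
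\]
for some $g$. Consequently
\[
(\pi_1\ot\pi_2)\Delta_{v\ot w}=(c_v\ot\pi_2)g=\pi_2\Delta_{v\ot w}=c_{v\ot w}.
\]
The natural maps $\bar\Delta_v=\Delta_vc_v^{-1}$ thus satisfy $\pi_1\bar\Delta_v=\pi_2\bar\Delta_v=1$ and $(\pi_1\ot\pi_2)\bar\Delta_{v\ot w}=1$. We conclude as in Fox's theorem~\cite{Fox76}. For $f_1\colon z\to v$ and $f_2\colon z\to w$, the map $(f_1\ot f_2)\bar\Delta_z$ has projections $f_1$ and $f_2$. Any $f\colon z\to v\ot w$ is determined by its projections, because $(\pi_1f\ot\pi_2f)\bar\Delta_z=(\pi_1\ot\pi_2)\bar\Delta_{v\ot w}f=f$. Together with Step~1, this proves (i).
\end{proof}

We end by showing that the theorem would be false if the tensor product in condition (ii) were left unspecified.

\begin{ex}[A modified arithmetic product]\label{ex:exotic}
Let $\V$ be the chain $0<1<\top$, with unit $1$, with $0$ absorbing and with $\top\ot\top=\top$. It is symmetric monoidal closed and cocomplete, but not cartesian. A coloured symmetric sequence is a set of types, some of which are \emph{heavy} (have value $\top$), both notions being invariant under reindexing. A composite consists of the types of two-level trees, and such a type is heavy if it comes from a tree with a heavy vertex.

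Let $M_1\diamond M_2$ consist of the types $t_1\kot t_2$ with $t_r\in M_r$. Declare such a type heavy if it has a decomposition in which one factor is heavy and the other has positive arity. This product is unital. It is also associative, because under either bracketing a triple product is heavy when one factor is heavy and the other two have positive arity.

For the interchange, take a pair of two-level trees and form their product as in~\eqref{eq:psi-phi}. Suppose that one tree has a heavy vertex and the other has positive total arity. In the latter, the root and some upper vertex have positive arity, so the product tree has a heavy vertex. This gives the inequality $\tau$. Finally, $\id_X\diamond M$ and $M\diamond\id_X$ consist of $X$ disjoint copies of $M$, so $\diamond$ is pseudo in each variable. All coherence axioms hold because 2-morphisms are inequalities. By Theorem~\ref{thm:transfer}, $\Sym$ is a normal oplax monoidal bicategory under $\diamond$, with unit object $1$.
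\end{ex}

\end{document}
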